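\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}

\title[Two quadratic forms spanning a pencil of maximal rank]{On ideals in the
exterior algebra generated by two quadratic forms spanning a pencil of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hilbert series of the exterior algebra modulo $(f^{d_1},g^{d_2})$,
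for all exponents and all quadratic forms $f,g$ whose span contains a form of maximal
rank. No genericity is assumed: the answer is a count of lattice paths governed by the
block sizes of the pencil. We also find the series of the quotient by a generic pencil
of each smaller rank. It follows that the upper bound of Crispin Qui\~nonez, Lundqvist
and Nenashev is the generic series. We describe all pairs that attain it, and we answer
their question on powers of generic forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_n$ be the exterior algebra and $S_n$ the polynomial ring on $x_1,\dots,x_n$
over $\C$. Fr\"oberg \cite{Fr} conjectured a formula for the Hilbert series of a generic
ideal in $S_n$. Its analogue in $E_n$ holds for one form of even degree \cite{MS}, but
fails for two quadratic forms in $E_5$ \cite{FL}.

Write $P_w(l;i,i')$ for the number of walks from $i$ to $i'$ with $l$ steps $\pm1$ that
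lie in $\{1,\dots,w-1\}$, endpoints included. Crispin Qui\~nonez, Lundqvist and Nenashev
\cite{CLN} proved that generic quadratic forms $f,g$ satisfy
\[
\dim (E_n/(f,g))_s\le a(n,s):=P_w(n;2,w-2),\qquad w=n-2s+4,
\]
with equality for $s\le\lfloor n/3\rfloor+1$ and in the top degree. They conjectured
equality for all $s$. They made the same conjecture for
$S_n/(x_1^2,\dots,x_n^2,\ell_1^2,\ell_2^2)$, with $\ell_1,\ell_2$ generic linear forms,
and asked whether the two series also agree for higher powers. Boij and Lundqvist
\cite{BL} recently proved the commutative conjecture, which by \cite[Theorem 1]{CLN}
settles the exterior one for even $n$.

These results concern generic forms. Here we give an exact formula for \emph{every}
pair $f,g$ such that some $\lambda f+\mu g$ has the maximal rank $2\lfloor n/2\rfloor$.
For instance, $f$ may be any form of maximal rank and $g$ any quadratic form at all.

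The canonical form of such a pencil has one singular block, of odd size $L$, if $n$ is
odd. It has none if $n$ is even, and then we put $L=0$. Every other block is regular: it
has even size and degenerates at one point $\xi=(\lambda:\mu)\in\PP^1$. For $i\geq1$, let
$r_i(\xi)$ be the number of regular blocks at $\xi$ of size at least $2i$.

Define Chebyshev polynomials by $U_0=1$, $U_1=y$ and $U_{j+1}=yU_j-U_{j-1}$, and put
$[\sum_j\gamma_jU_j]_c=\sum_{j\le c}\gamma_jU_j$. For $c\ge1$ the products $U_c^qU_j$
with $q\ge0$ and $0\le j<c$ form a basis of $\Z[y]$. We define a linear map
$\Phi_{c,L}\colon\Z[y]\to\Z$ by
\[
\Phi_{c,L}(U_c^qU_j)=
\begin{cases}
P_{2c+3}\big(\max(L-q,0);\,2,\,2c+1-2j\big),& q\text{ even},\\
P_{2c+3}\big(\max(L-q,0);\,2,\,2j+2\big),& q\text{ odd}.
\end{cases}
\]
For $c=0$ only constants will occur, and $\Phi_{0,L}$ is the identity of $\Z$.

\begin{theorem}\label{thm:main}
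Let $f,g\in E_n$ be quadratic forms whose span contains a form of maximal rank, and let
$d_1,d_2\ge1$. Let $Q_{\xi,i}$ be $(y+2)^{r_i(\xi)}$, multiplied by $U_{d_1-1}$ if
$(\xi,i)=((0:1),1)$ and by $U_{d_2-1}$ if $(\xi,i)=((1:0),1)$. Put
$c=\lceil n/2\rceil-s+d_1+d_2-2$. Then
\[
\dim\big(E_n/(f^{d_1},g^{d_2})\big)_s=\Phi_{c,L}\Big(\prod_{\xi,i}\,[Q_{\xi,i}]_c\Big)
\]
if $c\ge0$, and the dimension is zero if $c<0$.
\end{theorem}

For example, take $f=x_1x_2+x_4x_5+x_6x_7$ and $g=x_1x_3$ in $E_7$, with $d_1=d_2=1$.
Then $L=3$, the only nontrivial factor is $(y+2)^2=U_2+4U_1+5$, and the series is
$1+7t+19t^2+23t^3+5t^4$.

The generic case of the theorem contains \cite[Conjecture 1]{CLN} and answers
\cite[Question 1]{CLN}.

\begin{corollary}\label{cor:powers}
For generic $f,g,\ell_1,\ell_2$, the algebras $E_n/(f^{d_1},g^{d_2})$ and
$S_n/(x_1^2,\dots,x_n^2,\ell_1^{2d_1},\ell_2^{2d_2})$ both have dimension
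$P_w(n;2d_1,w-2d_2)$ in degree $s$, where $w=n-2s+2d_1+2d_2$.
\end{corollary}

For pencils of smaller rank we do not have a complete formula, but we can treat the
generic pencil of each rank.

\begin{theorem}\label{thm:rank}
Let $n=2k+\kappa$ with $k,\kappa\ge1$, and let $(f,g)$ be generic among the pairs for
which every $\lambda f+\mu g$ has rank at most $2k$. Put $c=k+\kappa-s$. Then
$(E_n/(f,g))_s=0$ if $c<0$. If $c\ge0$, its dimension is the number of pairs of sequences
$1\le i_1<\dots<i_p\le k$ and $1\le j_1<\dots<j_{p+c}\le k+\kappa$, with $p\ge0$, such that
\begin{equation}\label{eq:adm}
j_\nu\le i_\nu\le j_{\nu+c}-\kappa\qquad(1\le\nu\le p).
\end{equation}
\end{theorem}

Together, the two theorems identify the pairs with minimal series among all pairs.

\begin{corollary}\label{cor:locus}
Let $f,g\in E_n$ be arbitrary quadratic forms. Then $\dim(E_n/(f,g))_s=a(n,s)$ for all
$s$ if and only if some $\lambda f+\mu g$ has maximal rank and every $\lambda f+\mu g$
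with $(\lambda,\mu)\ne(0,0)$ has rank at least $n-2$.
\end{corollary}

In Section \ref{sec:can} we use the canonical form to restate the problem in terms of
$\mathfrak{sl}_2[t]$-modules. Section \ref{sec:rank} proves Theorem \ref{thm:rank}. Its
upper bound adapts the two monomial orderings of \cite{CLN}, and its lower bound uses
exterior analogues of the determinantal invariants of \cite{CT,SX}.

Theorem \ref{thm:main} is proved in Section \ref{sec:max}, where several ideas are
borrowed. For $L=0$ the spaces that occur are conformal blocks \cite{FSV}, and
Proposition \ref{prop:exact} is then the Verlinde formula, which was related to powers
of linear forms in \cite{SX}; for fusion products see \cite{FJKLM}. The flag varieties
and the exact sequences on them are due to B.~Feigin and E.~Feigin \cite{FF}, see also
\cite{CV}. The expansion in the $U_c^qU_j$ is the numerical form of a Demazure flag
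\cite{BCSV,Bi}. We prove everything that we need from these theories. The corollaries are
derived in Section \ref{sec:sq}.

\section{Canonical forms and current modules}\label{sec:can}

\subsection{Pairs of linear maps}\label{sub:pairs}

Let $A$ have the basis $a_1,\dots,a_k$, and let $B$ be the span of $x_{k+1},\dots,x_n$.
A linear map $F\colon A\to B$ gives a quadratic form $\sum_{i\le k}x_iF(a_i)$. It also
extends to an even derivation of $\Ext(A\oplus B)$ that vanishes on $B$. Give $A$ weight
$-1$ and $B$ weight $1$.

Let $x_i$, for $i\le k$, act on $\Ext(A\oplus B)$ as the contraction that removes $a_i$,
and let $B$ act by multiplication. This makes $\Ext(A\oplus B)$ a free $E_n$-module on
$a_1\wedge\dots\wedge a_k$. Degree $n-s$ corresponds to weight $n-k-s$, and the form of
$F$ acts as minus the derivation $F$. For a homogeneous ideal $I$, the space $(E_n/I)_s$
is dual to the annihilator of $I$ in degree $n-s$. So if $f,g$ are the forms of $F,G$,
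then $(E_n/(f,g))_s$ is dual to the common kernel of the derivations $F,G$ in weight
$n-k-s$.

By the classification of skew-symmetric pencils \cite{Th}, recalled in
\cite[Section 2]{CLN}, every pair of quadratic forms arises in this way after a change of
variables. Suppose that both forms have maximal rank. Then we can take
$k=\lfloor n/2\rfloor$, and $(F,G)$ is a direct sum of the following blocks. In a regular
block of size $2l$, the map $F$ is the identity and $G$ is an $l\times l$ Jordan matrix
with eigenvalue $z\ne0$. In the singular block of size $L=2l+1$ we have $Fa_i=b_{i+1}$
and $Ga_i=b_i$, for bases $a_1,\dots,a_l$ and $b_1,\dots,b_{l+1}$.

\subsection{Two $\mathfrak{sl}_2$-triples}

Let $\cL$ have the basis $v_i$, $i\in\Z$, and put $tv_i=v_{i-2}$. For $\rho\in\Z$ define
an $\mathfrak{sl}_2$-triple on $\cL$ by setting, for all $i\equiv\rho\pmod2$,
\[
X_\rho v_i=v_{i-1},\quad Y_\rho v_{i-1}=v_i,\quad X_\rho v_{i-1}=Y_\rho v_i=0,
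\quad H_\rho=[X_\rho,Y_\rho].
\]
The triple depends only on the parity of $\rho$. We have $H_1=-H_0$ and $X_1=tY_0$.

The span $\cL_\rho$ of the $v_i$ with $i\le\rho$ is a free $\C[t]$-module of rank two.
The Lie algebra $\fg_\rho=\mathfrak{sl}(\cL_\rho)\cong\mathfrak{sl}_2[t]$ contains
$X_0,X_1,H_0$ and $Y_\rho$. A \emph{module} will be a finite-dimensional $\fg_0$-module.
The basic examples are
\[
J(\chi)=\cL_0/\chi\cL_0\quad(\chi\in\C[t]\text{ monic}),\qquad V_j(z)=\Sym^jJ(t-z).
\]
On $V_j(z)$ we have $X_1=zY_0$, and both triples act on it if $z\ne0$. As an
$\mathfrak{sl}_2$-module, $V_j(z)$ has character $U_j$.

Write $K^N[\alpha,\rho]$ for the $N$-th exterior power of the span of the $v_i$ with
$\alpha\le i\le\rho$, and put $K_L=\bigoplus_NK^N[1-L,0]$. For a module $M$, and $L$ odd
or zero, let
\[
h_{c,L}(M)=\dim\{\omega\in K_L\otimes M:\ H_1\omega=c\omega,\ Y_0\omega=X_1\omega=0\}.
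\]
This is zero for $c<0$, since a nonzero vector killed by $Y_0$ cannot have positive
$H_0$-weight.

\begin{lemma}\label{lem:translate}
In the setting of Theorem \ref{thm:main}, there is a coordinate $\xi\mapsto z_\xi$ on
$\PP^1$, finite and nonzero at all points occurring below, such that
$\dim(E_n/(f^{d_1},g^{d_2}))_s=h_{c,L}(M)$ for
\[
M=V_{d_1-1}(z_{(0:1)})\otimes V_{d_2-1}(z_{(1:0)})\otimes
\bigotimes\Ext J\big((t-z_\xi)^l\big).
\]
The last product has one factor for each regular block, of size $2l$ at $\xi$.
\end{lemma}

\begin{proof}
Let $R=\C[\eta_1,\eta_2]/(\eta_1^{d_1},\eta_2^{d_2})$. The elements of $E_n\otimes R$
killed by $f-\eta_1$ and $g-\eta_2$ are the sums
\[
\sum_{i<d_1,\ i'<d_2}f^ig^{i'}\omega\otimes\eta_1^{d_1-1-i}\eta_2^{d_2-1-i'},
\qquad\text{where } f^{d_1}\omega=g^{d_2}\omega=0.
\]
Replace the two operators by general combinations $\lambda_i(\eta_1-f)+\mu_i(\eta_2-g)$,
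$i=1,2$. The forms $\lambda_if+\mu_ig$ have maximal rank, so they come from a pair
$(F,G)$ as in Section \ref{sub:pairs}. Let $z$ be the coordinate of the point
$(\lambda_2-z\lambda_1:\mu_2-z\mu_1)$.

The singular block is the pair $(Y_0,X_1)$ on the span of $v_{1-L},\dots,v_0$, and a
regular block is the same pair on $J((t-z)^l)$. In both cases the weight is given by
$H_1$. The space $R$, with the operators $\lambda_i\eta_1+\mu_i\eta_2$, is
$V_{d_1-1}(\lambda_2/\lambda_1)\otimes V_{d_2-1}(\mu_2/\mu_1)$. Its top monomial has
weight $d_1+d_2-2$, so the sum above has weight $c$ exactly when $\omega$ has degree
$n-s$.
\end{proof}

\section{The Hilbert series for a generic pencil of given rank}\label{sec:rank}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
By \cite[Theorem 3.1]{DD}, the skew-symmetric pencils of rank at most $2k$ form the
closure of one congruence class. It is the class of a sum of $\kappa$ singular blocks
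whose sizes differ by at most two. So we may take a basis $b_1,\dots,b_{k+\kappa}$ of $B$
and put $Fa_i=b_i$, $Ga_i=b_{i+\kappa}$. We must find the dimension of
$\ker F\cap\ker G$ in weight $c$.

Give $b_j$ the mass $(2j)^2$ and $a_i$ the mass $(2i+\kappa)^2$. Order the monomials
$a_{i_1}\cdots a_{i_p}b_{j_1}\cdots b_{j_{p+c}}$ by total mass, breaking ties
arbitrarily. We show that the leading monomials of the common kernel are those
satisfying \eqref{eq:adm}.

Under $F$, the algebra is a sum of tensor powers of the two-dimensional
$\mathfrak{sl}_2$-module. The usual basis of highest weight vectors, indexed by ballot
words, gives a basis of $\ker F$. It consists of products, on disjoint sets of indices,
of factors $b_i$, $b_ia_i$ and $b_ia_{i'}-a_ib_{i'}$ with $i<i'$. The mass of $a_i$ minus
that of $b_i$ is strictly increasing in $i$. So each product has a unique heaviest
monomial, obtained by choosing all the terms $b_ia_{i'}$, and these monomials are
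distinct. In each of them the factors $a_{i'}$ are matched with distinct factors $b_i$,
$i\le i'$. Hence every leading monomial of $\ker F$ has $c\ge0$ and $j_\nu\le i_\nu$.

The mass of $a_i$ minus that of $b_{i+\kappa}$ is strictly decreasing. The same argument,
read from the right, gives $i_\nu+\kappa\le j_{\nu+c}$ for the leading monomials of
$\ker G$.

Conversely, take a monomial satisfying \eqref{eq:adm}. If $c=0$, it equals $1$. Let
$c=1$. With indeterminates $\theta_\tau$, $1\le\tau\le k+\kappa-p\kappa$, put
\[
u_{2\nu}=\sum_\tau\theta_\tau b_{\tau+\nu\kappa}\quad(0\le\nu\le p),\qquad
u_{2\nu+1}=\sum_\tau\theta_\tau a_{\tau+\nu\kappa}\quad(0\le\nu<p).
\]
Since $Fu_{2\nu+1}=u_{2\nu}$ and $Gu_{2\nu+1}=u_{2\nu+2}$, both derivations kill
$u_0u_1\cdots u_{2p}$. Put $\tau_{2\nu}=j_{\nu+1}-\nu\kappa$ and
$\tau_{2\nu+1}=i_{\nu+1}-\nu\kappa$. By \eqref{eq:adm},
\[
1\le\tau_0\le\tau_1\le\dots\le\tau_{2p}\le k+\kappa-p\kappa.
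\]
The coefficient of $\theta_{\tau_0}\cdots\theta_{\tau_{2p}}$ in $u_0\cdots u_{2p}$ is a
sum over the distinct rearrangements $(\tau'_i)$ of $(\tau_i)$. Each term is zero or has
mass $\sum_i(2\tau'_i+i\kappa)^2$. By the rearrangement inequality, the unique heaviest
term is the given monomial, up to sign.

For $c>1$, split the monomial into the $c$ factors
$b_{j_\nu}a_{i_\nu}b_{j_{\nu+c}}a_{i_{\nu+c}}\cdots$, where $1\le\nu\le c$. Each
satisfies \eqref{eq:adm} with $c=1$. The product of the corresponding elements lies in
the common kernel, and its unique heaviest term is the given monomial.
\end{proof}

\section{The Hilbert series for a pencil of maximal rank}\label{sec:max}

Fix $c\ge0$. The inductions in this section need a refinement of $h_{c,L}$. For an
integer $m$, put $m_\rho=m$ if $\rho$ is even and $m_\rho=c-m$ if $\rho$ is odd. Let
$0\le m\le c$ and $m'\in\Z$. For a subspace $D$ of a space on which $X_0,X_1,H_0$ act, put
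\[
W_m^{m'}(D)=\{\omega\in D:\ H_\rho\omega=(m'_\rho-m_\rho)\omega
\text{ and }X_\rho^{m_\rho+1}\omega=0\text{ for }\rho=0,1\}.
\]
We will use two standard facts about a vector $\omega$ of weight $b-a$, with $a\ge0$, in
a locally finite $\mathfrak{sl}_2$-module:
\begin{equation}\label{eq:sl2}
X^{a+1}\omega=0\iff
\begin{cases}Y^{b+1}\omega=0&\text{if }b\ge0,\\ \omega=0&\text{if }b<0.\end{cases}
\end{equation}
Indeed, each condition says that $\omega$ has no component of highest weight greater
than $a+b$. The same holds with $X,Y$ and $a,b$ interchanged.

For a module $M$ and any $L\ge0$, let
\[
h^N_{m,L}(M)=\dim W_m^0\big(K^N[1-L,0]\otimes M\big),
\]
where the operators act on $\Ext\cL\otimes M$. By \eqref{eq:sl2} we have
$h_{c,L}=\sum_Nh^N_{c,L}$. These numbers are dimensions of kernels. So they are additive
on direct sums and upper semicontinuous in families, and an exact sequence
$0\to M'\to M\to M''$ gives $h^N_{m,L}(M)\le h^N_{m,L}(M')+h^N_{m,L}(M'')$.

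We refine $\Phi_{c,L}$ in the same way. A finite subset of $\Z$ defines a walk: start at
$m$, read the elements in increasing order, and step up at odd elements and down at even
ones. Let $p^N(m,m';\alpha,\rho)$ be the number of $N$-subsets of $[\alpha,\rho]$ whose
walk lies in $[0,c]$ and ends at $m'$. Define a linear map by
\[
\Phi^N_{m,L}(U_c^qU_j)=p^N(m,m';1-L,-q),\qquad\text{where } m'_q=j.
\]
For $c=0$ we use only $q=j=0$.

If $L$ is odd or zero, then $\Phi_{c,L}=\sum_N\Phi^N_{c,L}$. This is immediate if $c=0$
or $q\ge L$. Otherwise read all integers of $[1-L,-q]$ in order. If the current height
is $b$, record the position $2c+1-2b$ after an even integer and $2c+2-2b$ after an odd
one. This is a bijection onto the walks from $2$ that define $\Phi_{c,L}(U_c^qU_j)$.

For $\bj=(j_1,\dots,j_l)$ put $U_\bj=\prod_i[U_{j_i}]_c$. This is zero if some $j_i>c$.

\subsection{An upper bound}

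\begin{lemma}\label{lem:ballot}
We have $\dim W_m^{m'}(K^N[\alpha,\rho])\le p^N(m,m';\alpha,\rho)$.
\end{lemma}

\begin{proof}
If $m'\notin[0,c]$, both sides vanish, by \eqref{eq:sl2}. The claim is also clear for an
empty interval. Otherwise write $\omega=\omega'+\omega''\wedge v_\rho$, with
$\omega',\omega''$ free of $v_\rho$. Since $X_0$ and $X_1$ lower indices, they commute
with $\omega\mapsto\omega''$. This gives an exact sequence
\[
0\to W_m^{m'}(K^N[\alpha,\rho-1])\to W_m^{m'}(K^N[\alpha,\rho])\to
W_m^{m'+(-1)^\rho}(K^{N-1}[\alpha,\rho-1]).
\]
The numbers $p^N$ satisfy the corresponding recursion, and we conclude by induction.
\end{proof}

For $z\in\C^l$, let $\cF^l_\rho(z)$ be the variety of chains of $\C[t]$-modules
\[
\cL_\rho=\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_l,\qquad
\dim\Lambda_{i-1}/\Lambda_i=1,\quad(t-z_i)\Lambda_{i-1}\subset\Lambda_i.
\]
It is a tower of $\PP^1$-bundles, and the line bundles $\cQ_i=\Lambda_{i-1}/\Lambda_i$
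are equivariant for $\mathrm{SL}(\cL_\rho)$. Put $\cQ^\bj=\bigotimes_i\cQ_i^{j_i}$ and
\[
\Gamma_\rho(\bj)=H^0(\cF^l_\rho(0),\cQ^\bj),\qquad\Gamma=\Gamma_0.
\]
Then $\Gamma_\rho(\bj)$ is a finite-dimensional $\fg_\rho$-module. The last
$\PP^1$-bundle shows that it is zero if $j_l<0$, and that a last entry $0$ may be
deleted. Below, $e_i$ is the $i$-th unit vector, and a partition may have zero entries.

\begin{lemma}\label{lem:flags}
The following statements hold.
\begin{enumerate}
\item If $j_{i+1}=j_i+1$, then exchanging these two entries does not change the module
$\Gamma(\bj)$.
\item There is an exact sequence
$0\to\Gamma(\dots,a+1,b-1)\to\Gamma(\dots,a,b)\to\Gamma(\dots,a-b)$.
\item Let $\bj$ be a partition with $l$ entries. Then $\Gamma(\bj)\otimes J(t^l)$ has a
filtration with one quotient for each nonnegative sequence $\bj\pm e_i$, $1\le i\le l$.
This quotient embeds in $\Gamma(\bj')$, where $\bj'$ is the sequence sorted into a
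partition.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bigwedge^2_{\C[t]}\Lambda_{i-1}=t^{i-1}\bigwedge^2_{\C[t]}\cL_0$. Hence the
determinant of $\Lambda_{i-1}/t\Lambda_{i-1}$ is equivariantly trivial, and
$\Lambda_i/t\Lambda_{i-1}\cong\cQ_i^{-1}$.

Multiplication by $t$ is an equivariant map $\cQ_i\to\cQ_{i+1}$. Its zero scheme is the
smooth divisor $Z_i=\{\Lambda_{i+1}=t\Lambda_{i-1}\}$, which comes from a section of the
$(i+1)$-st $\PP^1$-bundle. So there is an exact sequence
\[
0\to\Gamma(\bj+e_i-e_{i+1})\to\Gamma(\bj)\to H^0(Z_i,\cQ^\bj).
\]
The divisor $Z_i$ is covered by lines on which only $\Lambda_i$ varies, and $\cQ^\bj$ has
degree $j_i-j_{i+1}$ on them. In case (1) the last term is therefore zero, which proves
(1). Next, $Z_{l-1}\cong\cF_0^{l-1}(0)$, and on it $\cQ_l\cong\cQ_{l-1}^{-1}$. This
proves (2).

For (3), filter the trivial bundle with fibre $J(t^l)=\Lambda_0/t^l\Lambda_0$ by
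\[
\Lambda_0\supset\Lambda_1\supset\dots\supset\Lambda_l\supset t\Lambda_{l-1}\supset
t^2\Lambda_{l-2}\supset\dots\supset t^l\Lambda_0.
\]
The quotients are $\cQ_1,\dots,\cQ_l,\cQ_l^{-1},\dots,\cQ_1^{-1}$. Tensoring with
$\cQ^\bj$ and taking sections gives a filtration whose quotients embed in the modules
$\Gamma(\bj\pm e_i)$. Each sequence $\bj\pm e_i$ can be sorted by exchanges of type (1).
An entry $-1$ ends up last, and then the module is zero.
\end{proof}

The next lemma is where the singular block meets the regular ones. Each entry $c$ of
$\bj$ removes one basis vector of the singular block.

\begin{lemma}\label{lem:restrict}
Let $\bj$ be a partition. If $j_1>c$, then $h^N_{m,L}(\Gamma(\bj))=0$. If $\bj$ consists
of $q$ entries $c$ followed by one entry $j<c$, then
$h^N_{m,L}(\Gamma(\bj))\le\Phi^N_{m,L}(U_c^qU_j)$.
\end{lemma}

\begin{proof}
The chains with $\Lambda_1=\cL_{\rho-1}$ form a fibre of $\cF^l_\rho(0)\to\PP^1$. This
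fibre is $\cF^{l-1}_{\rho-1}(0)$, and it is preserved by $X_0,X_1,H_0$. On it, $\cQ_1$ is
trivialized by the class of $v_\rho$, which has $H_\rho$-weight $-1$ and is killed by
$X_0$ and $X_1$. Restriction of sections therefore gives a map
\[
W_m^{m'}\big(K^N[\alpha,\rho]\otimes\Gamma_\rho(\bj)\big)\to
W_m^{m''}\big(K^N[\alpha,\rho]\otimes\Gamma_{\rho-1}(j_2,\dots,j_l)\big),
\]
where $m'_\rho=0$ and $m''_\rho=j_1$.

This map is injective. Indeed, an element $\omega$ of the source has $Y_\rho\omega=0$ by
\eqref{eq:sl2}. So the span of the vectors $X_\rho^i\omega$ is stable under the group
$\mathrm{SL}_2$ of the triple $\rho$. If $\omega$ vanishes on the fibre, then so does
this whole span. The group permutes the fibres transitively, so $\omega=0$.

The triple $\rho-1$ acts on $\Ext\cL\otimes\Gamma_{\rho-1}(j_2,\dots,j_l)$, and
$m''_{\rho-1}=c-j_1$. If $j_1>c$, the target is zero by \eqref{eq:sl2}, which gives the
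first claim. If $j_1=c$, the target is killed by $Y_{\rho-1}$. This operator sends
$v_\rho$ to $v_{\rho+1}$, and it produces $v_{\rho+1}$ in no other way. So $v_\rho$ does
not occur in elements of the target, and there we may replace $K^N[\alpha,\rho]$ by
$K^N[\alpha,\rho-1]$. The target then has the same form as the source, with $\rho-1$ in
place of $\rho$.

Start with $\alpha=1-L$ and $\rho=0$, and do this $q$ times. One more restriction maps
the space injectively into $W_m^{m''}(K^N[1-L,-q])$, where $m''_q=j$. Now apply
Lemma \ref{lem:ballot}.
\end{proof}

\begin{proposition}\label{prop:upper}
For every partition $\bj$ and all distinct $z_1,\dots,z_l\in\C$,
\[
h^N_{m,L}\Big(\bigotimes_iV_{j_i}(z_i)\Big)\le h^N_{m,L}(\Gamma(\bj))\le
\Phi^N_{m,L}(U_\bj).
\]
\end{proposition}

\begin{proof}
We begin with the second inequality. Lemmas \ref{lem:ballot} and \ref{lem:restrict} cover
the cases where $\bj=0$, where $j_1>c$, and where at most one positive entry is smaller
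than $c$. In the remaining case, after deleting zeros, the last two entries satisfy
$c>a\ge b\ge1$. Apply Lemma \ref{lem:flags}(2), and sort $(\dots,a+1,b-1)$ by
Lemma \ref{lem:flags}(1). All entries remain at most $c$, and
\[
U_aU_b=U_{a+1}U_{b-1}+U_{a-b}.
\]
One of the new partitions has a smaller sum. The other has the same sum and a larger sum
of squares. So the inequality follows by induction.

For the first inequality, consider the smooth projective family
$\cF_0^l(\varepsilon z)$, $\varepsilon\in\C$. The direct image of $\cQ^\bj$ is torsion
free, so it is a vector bundle of modules on the line. Its fibre at $0$ embeds in
$\Gamma(\bj)$. For $\varepsilon\ne0$ the points $\varepsilon z_i$ are distinct, so
$\Lambda_{i-1}/(t-\varepsilon z_i)\Lambda_{i-1}=V_1(\varepsilon z_i)$ and the variety is
$(\PP^1)^l$. The fibre of the bundle is then $\bigotimes_iV_{j_i}(\varepsilon z_i)$. The
value of $h^N_{m,L}$ on it does not depend on $\varepsilon\ne0$, because a substitution
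$v_i\mapsto\gamma^iv_i$ only rescales $X_0$, $X_1$ and $t$. Semicontinuity completes the
proof.
\end{proof}

\subsection{A lower bound}

Let $T$ be the adjacency matrix of the path on $\{1,\dots,w-1\}$, so that
$P_w(l;i,i')=\langle e_i,T^le_{i'}\rangle$. Let $\sigma e_i=e_{w-i}$. We have
$e_i=U_{i-1}(T)e_1$. Hence $U_{w-2}(T)=\sigma$, since both sides commute with $T$ and
agree on $e_1$. The identity $U_{2j+1}(y)=yU_j(y^2-2)$ gives
\begin{equation}\label{eq:even}
U_j(T^2-2)e_2=e_{2j+2}\qquad(2j+2<w).
\end{equation}

\begin{lemma}\label{lem:matrix}
Let $c\ge1$ and $Q\in\Z[y]$.
\begin{enumerate}
\item If $w=c+2$, then $\Phi_{c,0}(Q)=\langle e_1,Q(T)e_{w-1}\rangle$.
\item Suppose that $L=0$ and $w=2c+4$, or that $L$ is odd, $w=2c+3$ and $\deg Q<c(L+1)$.
Then $\Phi_{c,L}(Q)=\langle e_2,T^LQ(T^2-2)e_{w-2}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Q=U_c^qU_j$ with $j<c$. In (1) the right side is
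$\langle e_1,\sigma^{q+1}e_{j+1}\rangle$. So both sides are $1$ if $q$ is odd and $j=0$,
and both are $0$ otherwise. The case $L=0$ of (2) follows, because $T^2-2$ acts on the
even vertices as the adjacency matrix of a path with $c+1$ vertices. For odd $L$ we have
$q\le L$ and $TU_c(T^2-2)=U_{w-2}(T)=\sigma$. So the right side is
$\langle e_2,T^{L-q}\sigma^{q+1}e_{2j+2}\rangle$, which is $\Phi_{c,L}(Q)$.
\end{proof}

\begin{proposition}\label{prop:exact}
Let $L$ be odd or zero, and let $z_1,\dots,z_l$ be distinct and nonzero. Then
$h_{c,L}(\bigotimes_iV_{j_i}(z_i))=\Phi_{c,L}(U_\bj)$ for all $j_1,\dots,j_l\ge0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:upper} we only need the lower bound, and we may assume that all
$j_i\le c$. For $c=0$ it is given by the vector $1$, so let $c\ge1$. In the first two
steps, $M=\bigotimes_iV_1(z_i)$. We call $(m,L,N)$ \emph{sharp} if
$h^N_{m,L}(M)=\Phi^N_{m,L}(y^l)$.

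\emph{Step 1: $(c,L,N)$ is sharp for all $N$ and all odd $L\ge l$.}
Put $M'=\bigotimes_i\Ext V_1(z_i)$. By Section \ref{sub:pairs}, $h_{c,L}(M')$ is a value
of the Hilbert function of $E_{L+2l}$ modulo two quadratic forms. It is therefore at
least the generic value, which is given by Theorem \ref{thm:rank} with $\kappa=1$. List
the basis in that theorem as $b_1,a_1,b_2,a_2,\dots$. Then \eqref{eq:adm} says that the
$\nu$-th chosen $a$ lies between the $\nu$-th and the $(\nu+c)$-th chosen $b$. That is,
the associated walk from $c$ to $0$ lies in $[0,c]$. Using Lemma \ref{lem:matrix}(2), we
get
\[
h_{c,L}(M')\ge\Phi_{c,L+2l}(1)=\Phi_{c,L}\big((y+2)^l\big).
\]
Decompose $M'$ using $\Ext V_1(z_i)=\C\oplus V_1(z_i)\oplus\C$. The bounds of
Proposition \ref{prop:upper}, summed over all summands and all $N$, add up to the right
side. So each of them is an equality.

\emph{Step 2: $(c,L,N)$ is sharp for all $N$ whenever $L$ is odd or zero.}
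Both triples act on $M$. By \eqref{eq:sl2}, the space $W_m^0$ is also defined by
\[
H_0\omega=-m\omega,\qquad Y_0\omega=Y_1^{c+1}\omega=0,
\]
and these equations force $\omega=0$ if $m\notin[0,c]$. Since $Y_0$ and $Y_1$ raise
indices, they commute with taking the coefficient of $v_{1-L}$. Thus, for $L\ge1$,
\[
h^N_{m,L}(M)\le h^N_{m,L-1}(M)+h^{N-1}_{m+(-1)^L,L-1}(M),
\]
where the last term is zero if $m+(-1)^L\notin[0,c]$.

For $N\ge2$, the maps $\Phi^N_{m,L}$ satisfy this relation with equality. To see this,
evaluate on $U_c^qU_j$. If $q<L$, sort the subsets according to whether they contain
$1-L$. If $q\ge L$, all three terms vanish. By Proposition \ref{prop:upper}, sharpness of
$(m,L,N)$ with $N\ge2$ therefore implies sharpness of both triples on the right.

Descending from Step 1, we find that $(c,L,N)$ is sharp for all $L\ge0$ and $N\ge2$. For
odd $L$, sharpness of $(c,L+2,3)$ gives that of $(c-1,L+1,2)$, and then that of
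$(c,L,1)$. For $L=0$ and $N=1$ both sides vanish. For $N=0$ neither side depends on $L$.

\emph{Step 3: general $\bj$.}
Let points collide in Step 2. By semicontinuity,
\[
h_{c,L}\Big(\bigotimes_iV_1(z_i)^{\otimes j_i}\Big)\ge\Phi_{c,L}(y^{j_1+\dots+j_l}).
\]
This module is a direct sum of modules $\bigotimes_iV_{j'_i}(z_i)$ with
$j'_i\le j_i\le c$, and one of them has $\bj'=\bj$. Their upper bounds add up to the
right side, so each is attained.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to treat regular blocks of size greater than two. We do this by separating
their eigenvalues. For $z\ne0$ put
\[
J_{z,l}(\varepsilon)=J\big((t-z)(t-z-\varepsilon)\cdots(t-z-(l-1)\varepsilon)\big).
\]
The \emph{defect} of a family of modules $M(\varepsilon)$ is $h_{c,L}(M(0))$ minus the
generic value of $h_{c,L}(M(\varepsilon))$. It is nonnegative and additive. Hence every
direct summand of a family with defect zero has defect zero.

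\begin{lemma}\label{lem:defect}
Every tensor product of families $J_{z,l}(\varepsilon)$ has defect zero.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points $z$ that occur. The product is a direct summand of a family
\[
M(\varepsilon)=\bigotimes_\alpha\ \bigoplus_{z\in Z}J_{z,l_\alpha}(\varepsilon),
\qquad l_1\le l_2\le\cdots,
\]
so it suffices to treat this family. Put $n_\alpha=|Z|\,l_\alpha$.

For generic $\varepsilon$ the points $z+i\varepsilon$ are distinct and nonzero. List them
as $\zeta_1,\zeta_2,\dots$ in order of increasing $i$. The factor with index $\alpha$ is
then $V_1(\zeta_1)\oplus\dots\oplus V_1(\zeta_{n_\alpha})$. Multiply the factors in
order, starting from $\bj=0$. By the Clebsch--Gordan rule, the factor $\alpha$ replaces a
summand $\bigotimes_iV_{j_i}(\zeta_i)$ by the summands indexed by the nonnegative
sequences $\bj\pm e_i$, $i\le n_\alpha$. Let $\mathcal J$ be the final multiset of
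sequences. Proposition \ref{prop:exact} gives
\[
h_{c,L}(M(\varepsilon))=\sum_{\bj\in\mathcal J}\Phi_{c,L}(U_\bj).
\]

At $\varepsilon=0$ the factor $\alpha$ is $J(\prod_{z\in Z}(t-z)^{l_\alpha})$, by the
Chinese remainder theorem. Specializing this polynomial to $t^{n_\alpha}$ gives
\[
h_{c,L}(M(0))\le h_{c,L}\Big(\bigotimes_\alpha J(t^{n_\alpha})\Big).
\]
Multiply these factors in the same order, using Lemma \ref{lem:flags}(3). The $n_\alpha$
are weakly increasing, so before step $\alpha$ every partition can be padded with zeros
to length $n_\alpha$. Up to sorting, the rule in that lemma is the rule above. So the
final partitions are the sorted members of $\mathcal J$. By
Proposition \ref{prop:upper}, the right side is at most
$\sum_{\bj\in\mathcal J}\Phi_{c,L}(U_\bj)$, and the defect is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Deform the module $M$ of Lemma \ref{lem:translate} by replacing each $J((t-z)^l)$ with
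$J_{z,l}(\varepsilon)$. The factors $V_{d-1}(z)=\Sym^{d-1}J_{z,1}(\varepsilon)$ stay
constant. Exterior and symmetric powers are direct summands of tensor powers, so this
family has defect zero by Lemma \ref{lem:defect}.

For generic $\varepsilon$, the deformed module is a tensor product of
$\mathfrak{sl}_2$-modules placed at the distinct nonzero points
$z_\xi+(i-1)\varepsilon$. The point with indices $(\xi,i)$ receives one factor
$\Ext V_1$, of character $y+2$, from each block at $\xi$ of size at least $2i$. The
factors $V_{d_1-1}$ and $V_{d_2-1}$ sit at the points with indices $((0:1),1)$ and
$((1:0),1)$. So the module at the point $(\xi,i)$ has character $Q_{\xi,i}$. Decompose
each of these modules into irreducibles and apply Proposition \ref{prop:exact}.
\end{proof}

\section{Powers of generic forms and the square free algebra}\label{sec:sq}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
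The case $n=1$ is immediate, so let $n\ge2$. We begin with $E_n$, and we take $c$ as in
Theorem \ref{thm:main}. For odd $n$, a generic pencil has $L=n$, and $w=2c+3$. For even
$n$, it has $n/2$ blocks of size two at distinct points other than $(0:1)$ and $(1:0)$,
and $w=2c+4$. See \cite[Section 2]{CLN} for these canonical forms.

In both cases $d_i-1\le c$ is equivalent to $2d_i<w$. If this fails for some $i$, then
the dimension and the number of walks are both zero. So assume that it holds. For $c=0$
both numbers are $1$ if $n$ is odd, and $2^{n/2}$ if $n$ is even. For $c\ge1$,
Lemma \ref{lem:matrix}(2) and \eqref{eq:even} show that the dimension is
\[
\big\langle e_2,\,T^nU_{d_1-1}(T^2-2)\,U_{d_2-1}(T^2-2)\,e_{w-2}\big\rangle
=\langle e_{2d_1},T^ne_{w-2d_2}\rangle.
\]

The algebra $S_n/(x_1^2,\dots,x_n^2)$ also has a perfect pairing between the degrees $s$
and $n-s$. With two generic linear forms acting as $Y_0$ and $X_1$, it is
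$\bigotimes_{i=1}^nV_1(z_i)$, and degree $n-s$ has weight $n-2s$. The proof of
Lemma \ref{lem:translate} shows that the required dimension is
\[
h_{w-2,0}\Big(V_{2d_1-1}(z')\otimes V_{2d_2-1}(z'')\otimes\bigotimes_iV_1(z_i)\Big),
\]
with all points distinct and nonzero. By Proposition \ref{prop:exact} this is zero if
some $2d_i\ge w$. Otherwise, by Lemma \ref{lem:matrix}(1), it equals
\[
\big\langle e_1,\,T^nU_{2d_1-1}(T)\,U_{2d_2-1}(T)\,e_{w-1}\big\rangle
=\langle e_{2d_1},T^ne_{w-2d_2}\rangle.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:locus}]
Suppose that the largest rank in the pencil is $2k\le n-2$. Then the quotient is nonzero
in degree $n-k$. This is clear for $k=0$, and otherwise it follows from
Theorem \ref{thm:rank} with $c=0$ and semicontinuity. But $n-k>\lceil n/2\rceil$, so
$a(n,n-k)=0$.

So let the pencil have maximal rank. By Theorem \ref{thm:main}, the dimension in degree
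$\lceil n/2\rceil$ is $\prod_{\xi,i}[(y+2)^{r_i(\xi)}]_0$. The binomial expansion gives
$[(y+2)^r]_0\ge2^r$, with equality only for $r\le1$.

For odd $n$, the product equals $a(n,\lceil n/2\rceil)=1$ exactly when there is no
regular block. For even $n$ we have $\sum r_i(\xi)=n/2$, so it equals
$a(n,n/2)=2^{n/2}$ exactly when all $r_1(\xi)\le1$. The rank at $\xi$ is
$2\lfloor n/2\rfloor-2r_1(\xi)$, so in both cases this is the stated condition. When it
holds, Theorem \ref{thm:main} gives the same expression as for a generic pair in every
degree, and Corollary \ref{cor:powers} applies.
\end{proof}

Our results leave open the non-generic pencils with two or more singular blocks.
Theorem \ref{thm:main} suggests the following.

\begin{question}
For arbitrary quadratic forms $f$ and $g$, does the Hilbert series of $E_n/(f,g)$ depend
only on the sizes of the singular blocks and the multiset of the nonzero numbers
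$r_i(\xi)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Bi} R. Biswal, \emph{Graded characters, Demazure multiplicities, and Chebyshev
polynomials}, arXiv:2604.17437.

\bibitem{BCSV} R. Biswal, V. Chari, L. Schneider and S. Viswanath, \emph{Demazure flags,
Chebyshev polynomials, partial and mock theta functions}, arXiv:1502.05322.

\bibitem{BL} M. Boij and S. Lundqvist, \emph{On the Hilbert series of ideals generated by
general linear forms}, arXiv:2608.22823.

\bibitem{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings},
Compos. Math. 142 (2006).

\bibitem{CV} V. Chari and R. Venkatesh, \emph{Demazure modules, fusion products and
$Q$-systems}, arXiv:1305.2523.

\bibitem{CLN} V. Crispin Qui\~nonez, S. Lundqvist and G. Nenashev, \emph{On ideals
generated by two generic quadratic forms in the exterior algebra}, arXiv:1803.08918.

\bibitem{DD} A. Dmytryshyn and F. M. Dopico, \emph{Generic skew-symmetric matrix
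polynomials with fixed rank and fixed odd grade}, arXiv:1703.05797.

\bibitem{FF} B. Feigin and E. Feigin, \emph{Schubert varieties and the fusion products},
arXiv:math/0305437.

\bibitem{FJKLM} B. Feigin, M. Jimbo, R. Kedem, S. Loktev and T. Miwa, \emph{Spaces of
coinvariants and fusion product I. From equivalence theorem to Kostka polynomials},
arXiv:math/0205324.

\bibitem{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations
satisfied by hypergeometric correlators in WZW models. I}, Comm. Math. Phys. 163 (1994).

\bibitem{Fr} R. Fr\"oberg, \emph{An inequality for Hilbert series of graded algebras},
Math. Scand. 56 (1985).

\bibitem{FL} R. Fr\"oberg and C. L\"ofwall, \emph{Koszul homology and Lie algebras with
application to generic forms and points}, Homology Homotopy Appl. 4 (2002), no. 2,
227--258.

\bibitem{MS} G. Moreno-Soc\'ias and J. Snellman, \emph{Some conjectures about the Hilbert
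series of generic ideals in the exterior algebra}, Homology Homotopy Appl. 4 (2002),
no. 2, 409--426.

\bibitem{SX} B. Sturmfels and Z. Xu, \emph{Sagbi bases of Cox--Nagata rings},
J. Eur. Math. Soc. 12 (2010).

\bibitem{Th} R. C. Thompson, \emph{Pencils of complex and real symmetric and skew
matrices}, Linear Algebra Appl. 147 (1991).

\end{thebibliography}

\end{document}
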